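# Convergence and Universality in the Continuous-Time Bi-Virus Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the networked bi-virus SIS model has simple global dynamics, in the regime where each virus could survive alone. For homogeneous viruses on two undirected graphs, and more generally under a common detailed balance condition, every trajectory converges and two invasion numbers decide the outcome. In particular, mutual invasion gives a unique, globally attracting coexisting equilibrium. In contrast, on every pair of strongly connected graphs with self-arcs and at least three vertices, an open set of rates produces a periodic orbit. Moreover, every smooth flow on a closed manifold can be approximated on an invariant manifold of the model with exactly one unstable normal direction. This is already possible for homogeneous viruses on two unweighted directed graphs, and for viruses that share one unweighted undirected graph and differ only in their healing rates. With three viruses the manifold is attracting, so chaotic attractors occur.

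## I. Introduction

Networked susceptible-infected-susceptible (SIS) models describe infections that confer no immunity. For one virus on a strongly connected graph, a spectral threshold separates extinction from convergence to a unique epidemic state [1]. For two competing viruses, Liu, Paré, Nedić, Tang, Beck and Başar [2, Theorems 1 and 2] determined the limiting behavior whenever at least one virus is at or below its threshold. When both are above threshold, they showed that there are at least three equilibria [2, Theorem 3] and analyzed special cases on a common graph [2, Theorems 4–7], extending [3]. This paper concerns the global dynamics in that last regime.

In [4], coexistence of homogeneous viruses on two undirected graphs is studied by local methods. In [5], criteria for global exclusion are given for the same model. Under mutual invasion, trajectories are shown there to be trapped between two coexisting equilibria, and whether the two coincide is left open. In [6], monotonicity is used to prove that, for generic parameters, almost every trajectory of the general model converges. Examples with several stable equilibria appear in [6]–[8]. In [8], it is noted that no bi-virus system had been shown to have a limit cycle, and it is argued without proof that the model is Morse–Smale. The recent paper [9] still treats limit cycles as hypothetical. In [10], the tri-virus model is shown not to be monotone, and its general convergence is left open.

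This paper makes three contributions.

1. Under a common detailed balance condition we classify all trajectories, including the borderline cases (Theorem 1). This settles the uniqueness question of [5].
2. We construct hyperbolic periodic orbits for every $n\ge3$ and every pair of infection graphs with self-arcs (Theorem 2).
3. We prove that two very restricted classes of the model approximate all smooth flows (Theorem 3). Hence Morse–Smale systems are not dense in parameter space, and the tri-virus model has robust chaotic attractors.

Together these results decide which combinations of three standard restrictions force convergence: undirected graphs, a common graph, and uniform healing rates (Corollary 2).

Several ideas come from other settings. The cubic inequality behind Theorem 1 adapts an argument of He and Ni [11] for Lotka–Volterra diffusion systems, which was extended to nonlocal and patch dispersal in [12], [13]. The accompanying comparison argument is standard; see [5], [14]. Hopf bifurcation in positive feedback loops goes back to [15]. Realizing prescribed dynamics on invariant manifolds follows the programs of Smale [16] and Poláčik [17]. The reduction of SIS networks by equitable partitions appears in [18].

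Section II presents the model. Sections III, IV and V prove the three theorems, and Section VI concludes. Proofs of the auxiliary results are in the appendix.

### A. Notation

Let $[n]=\{1,\dots,n\}$. We write $a\ge b$ and $a\gg b$ for weak and strict inequality in every entry. The diagonal matrices built from vectors $x,y,u,p$ are $X,Y,U,P$. The spectral radius and spectral abscissa of a matrix $M$ are $\rho(M)$ and $s(M)$. The Perron–Frobenius theorem for irreducible Metzler matrices is used without comment.

### B. Preliminaries

A compact invariant $C^1$ manifold $\mathcal N$ without boundary is *normally hyperbolic* if the ambient tangent bundle along it splits invariantly as $T\mathcal N\oplus E^s\oplus E^u$, with exponential contraction on $E^s$ and expansion on $E^u$ that dominate the rates on $T\mathcal N$. Its *index* is $\dim E^u$. Index zero means that $\mathcal N$ is attracting.

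**Lemma 1** ([19], [20]). *A normally hyperbolic manifold persists under $C^1$-small perturbations of the vector field. It varies continuously in the $C^1$ topology and keeps its index.*

**Lemma 2** ([21, Theorem 9.1]). *Let $F_\varepsilon$ be a smooth family of vector fields, and let $\mathcal S$ be a compact piece of a smooth manifold of equilibria of $F_0$. Suppose that at each point of $\mathcal S$ the Jacobian has exactly $\dim\mathcal S$ eigenvalues on the imaginary axis and $\iota$ eigenvalues to its right. Fix $r\ge2$. For small $\varepsilon>0$ there is a locally invariant $C^r$ manifold $\mathcal S_\varepsilon$ converging to $\mathcal S$ in $C^r$. It has invariant stable and unstable normal bundles, the latter of dimension $\iota$, with rates bounded away from zero.*

*The restriction of $\varepsilon^{-1}F_\varepsilon$ to $\mathcal S_\varepsilon$ converges in $C^1$ to the* reduced field, *which is the projection of $\partial_\varepsilon F_\varepsilon|_{\varepsilon=0}$ onto $T\mathcal S$ along the range of the Jacobian. These statements hold locally uniformly in additional smooth parameters.*

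## II. The Bi-Virus Model

Let $x_i^k$ be the fraction of group $i\in[n]$ infected by virus $k\in[m]$. The model is

$$\dot x^k=-D^kx^k+UB^kx^k,\qquad u=\mathbf 1-\sum_{k=1}^m x^k, \tag{1}$$

on $\mathcal D=\{x^k\ge0,\ u\ge0\}$. Here $D^k=\operatorname{diag}(\delta_i^k)$ contains the healing rates and $B^k=(\beta^k_{ij})$ the infection rates. The graph of virus $k$ has an arc from $j$ to $i$ when $\beta^k_{ij}>0$. Virus $k$ is *homogeneous* if $D^k=\delta^kI$ and $B^k=\beta^kA^k$ for an adjacency matrix $A^k$.

Until Section V we take $m=2$ and write $x=x^1$, $y=x^2$ and $R^k=(D^k)^{-1}B^k$.

**Assumption 1.** All healing rates are positive. Each $B^k$ is nonnegative and irreducible, and $s(-D^k+B^k)>0$.

The spectral condition is automatic if there is a compact invariant set in the interior of $\mathcal D$, because a virus violating it dies out [2].

**Lemma 3** ([1], [2], [6]). *Under Assumption 1, $\mathcal D$ is positively invariant. For $t>0$ we have $u(t)\gg0$, and $x^k(t)\gg0$ if $x^k(0)\ne0$. Each virus alone has a unique nonzero equilibrium, denoted by $\bar x$ and $\bar y$ respectively. It lies in $(0,1)^n$ and attracts every nonzero state of that single-virus system.*

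Write $(x,y)\preceq(x',y')$ if $x\le x'$ and $y\ge y'$. Let $F$ be the vector field of (1) and $\phi_t$ its flow. After changing the sign of $y$, the Jacobian is the Metzler matrix

$$K=\begin{bmatrix}UB^1-D^1-\operatorname{diag}(B^1x)&\operatorname{diag}(B^1x)\\ \operatorname{diag}(B^2y)&UB^2-D^2-\operatorname{diag}(B^2y)\end{bmatrix}, \tag{2}$$

which is irreducible in the interior of $\mathcal D$. Since $F$ is quadratic, the difference of two solutions obeys the linear equation given by $K$ at their midpoint. This yields the following known facts [6], [14].

**Lemma 4.** *Let $z,z'\in\mathcal D$.*

1. *If $z\preceq z'$, then $\phi_t(z)\preceq\phi_t(z')$. If also $z\ne z'$ and each virus is present in at least one of $z,z'$, the inequality is strict in every coordinate for $t>0$.*
2. *If $F(z)\succeq0$, then $\phi_t(z)$ increases in the order $\preceq$ to an equilibrium. The symmetric statement holds if $F(z)\preceq0$.*
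3. *Every trajectory satisfies $\limsup x(t)\le\bar x$ and $\limsup y(t)\le\bar y$.*

## III. Equilibria and Their Stability

In this section we describe all trajectories under the following condition.

**Assumption 2.** There is a positive diagonal matrix $\Pi=\operatorname{diag}(\pi_i)$ such that $\Pi R^1$ and $\Pi R^2$ are both symmetric.

This holds with $\Pi=D^1$ whenever $B^1,B^2$ are symmetric and $D^2$ is a multiple of $D^1$. In particular, it covers homogeneous viruses on any two undirected graphs. Define the invasion numbers

$$\rho_1=\rho\big((I-\bar Y)R^1\big),\qquad \rho_2=\rho\big((I-\bar X)R^2\big).$$

**Theorem 1.** *Let Assumption 1 hold. Suppose that either Assumption 2 holds or $R^2=cR^1$ for some $c>0$.*

1. *If $\rho_1\le1$ and $\rho_2\le1$, then $\bar x=\bar y$. Every nonzero trajectory converges to one of the equilibria $e_\theta=(\theta\bar x,(1-\theta)\bar x)$, $\theta\in[0,1]$.*
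2. *If $\rho_2\le1<\rho_1$, then $(\bar x,0)$ is asymptotically stable and attracts every state with $x\ne0$.*
3. *If $\rho_1\le1<\rho_2$, then $(0,\bar y)$ is asymptotically stable and attracts every state with $y\ne0$.*
4. *If $\rho_1>1$ and $\rho_2>1$, there is exactly one coexisting equilibrium. It is locally exponentially stable and attracts every state with $x\ne0$ and $y\ne0$.*

The alternative $R^2=cR^1$ contains the common-graph cases of [2], where exclusion is known [6]. We include it because the same proof applies.

Call an equilibrium *saturated* if $\rho(UR^k)\le1$ for both $k$. Coexisting equilibria are saturated, since there $\rho(UR^k)=1$. The state $(\bar x,0)$ is saturated exactly when $\rho_2\le1$, and $(0,\bar y)$ exactly when $\rho_1\le1$. The proof rests on the next lemma.

**Lemma 5.** *Under the hypotheses of Theorem 1, suppose that $\bar x\ne\bar y$. Then no two distinct saturated equilibria are ordered by $\preceq$, and every coexisting equilibrium has a Hurwitz Jacobian.*

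*Proof of Theorem 1:* Note that $\bar x=\bar y$ implies $\rho_1=\rho_2=1$. Thus Lemma 5 applies in cases 2–4.

Suppose that $\rho_1>1$. Fix $\eta>0$ so small that $(1+\eta)\bar x\ll\mathbf 1$, $(1+\eta)\bar y\ll\mathbf 1$, and $(I-(1+\eta)\bar Y)R^1$ has spectral radius greater than one. Let $v\gg0$ be the Perron vector of this matrix and put

$$z_-=(\varepsilon v,(1+\eta)\bar y).$$

For small $\varepsilon$ we have $z_-\in\mathcal D$ and $\dot x\ge0$ at $z_-$. Also $\dot y\le0$ there, because $u\le\mathbf 1-\bar y$. Hence $\phi_t(z_-)$ increases to an equilibrium $e_-$ with $x\gg0$. By Lemmas 3 and 4, any finite collection of trajectories with $x(0)\ne0$ lies above $z_-$ at a common time, provided $\varepsilon$ is small enough.

In case 2, $e_-\preceq(\bar x,0)$ and the latter is saturated. By Lemma 5, $e_-$ is not coexisting, so $e_-=(\bar x,0)$. The trajectory of $z_+=((1+\eta)\bar x,0)$ has the same limit. The order interval $[z_-,z_+]$ is therefore attracted uniformly to $(\bar x,0)$. It is a neighborhood of that point in $\mathcal D$, and every trajectory with $x(0)\ne0$ enters such an interval. This proves case 2, and case 3 is symmetric.

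In case 4, exchanging the viruses gives $z_+\succeq z_-$ whose trajectory decreases to an equilibrium $e_+$ with $y\gg0$. Since $e_-\preceq e_+$, both are coexisting, and Lemma 5 gives $e_-=e_+$. Any two trajectories containing both viruses enter a common interval $[z_-,z_+]$, so they converge to the same coexisting equilibrium. Its exponential stability also follows from Lemma 5.

In case 1, $(0,\bar y)\preceq(\bar x,0)$ are both saturated, so $\bar x=\bar y$ by Lemma 5. Each $e_\theta$ is then an equilibrium. Let $\Omega$ be the limit set of a nonzero trajectory. By Lemma 4, $e_0\preceq\Omega\preceq e_1$. Moreover $0\notin\Omega$. Indeed, if $l^k$ is the left Perron vector of $-D^k+B^k$, then $(l^1)^\top x+(l^2)^\top y$ increases near the origin.

Let $\theta\in[0,1]$ be minimal with $\Omega\preceq e_\theta$. If $\theta=0$, then $\Omega=\{e_0\}$. Otherwise some point $\phi_1(z_0)$, with $z_0\in\Omega$, shares a coordinate with $e_\theta$. By Lemma 4, either $z_0=e_\theta$, or $\theta=1$ and $z_0=(x,0)$ with $x\ne0$. In both cases $e_\theta\in\Omega$.

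Finally, $e_\theta$ is Lyapunov stable, because the intervals $[e_{\theta-\varepsilon},e_{\theta+\varepsilon}]$ are positively invariant neighborhoods. When $\theta=1$, use $((1+\varepsilon)\bar x,0)$ as the upper endpoint. Hence $\Omega=\{e_\theta\}$. ∎

Thus, under Assumption 2 and with $\bar x\neq\bar y$, the outcome of the competition is independent of the initial infection levels, as long as both viruses are present.

## IV. Periodic Orbits

We now show that, for $n\ge3$, no choice of graphs with self-arcs guarantees convergence for all rates.

**Theorem 2.** *Let $n\ge3$, and let $\mathbb G^1,\mathbb G^2$ be strongly connected directed graphs on $[n]$ with self-arcs at all vertices. Among the parameters whose infection graphs are exactly $\mathbb G^1,\mathbb G^2$, there is a nonempty open set for which (1) has a hyperbolic periodic orbit in the interior of $\mathcal D$.*

The graph $\mathbb G^1$ contains a path $i_0\to i_1\to j_0$ through three distinct vertices. Extend it to a spanning tree directed away from $i_0$, with parent map $\alpha_1$. Choose a spanning tree of $\mathbb G^2$ directed away from $j_0$, with parent map $\alpha_2$. Consider

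$$\begin{aligned}
\dot\xi_{i_0}&=(1+\xi_{i_0})\zeta_{i_0},& \dot\xi_i&=\xi_{\alpha_1(i)}-\xi_i&&(i\ne i_0),\\
\dot\zeta_{j_0}&=\kappa\xi_{j_0},& \dot\zeta_i&=\nu_i(\zeta_{\alpha_2(i)}-\zeta_i)&&(i\ne j_0),
\end{aligned}\tag{3}$$

where $\nu_{i_0}=1$ and $\nu_i=1/\tau$ otherwise.

**Lemma 6.** *For suitable $\tau,\kappa>0$, system (3) has a hyperbolic periodic orbit on which all $|\xi_i|<1$.*

*Proof of Theorem 2:* Given $a_i,b_i>0$ and positive arc weights $p_{ij},q_{ij}$ on the two graphs, set

$$u_i^*=\frac1{1+a_i+b_i},\qquad x_i^*=a_iu_i^*,\qquad y_i^*=b_iu_i^*,$$

$$\beta^1_{ij}=\frac{p_{ij}x_i^*}{u_i^*x_j^*},\quad \delta_i^1=\sum_jp_{ij},\quad \beta^2_{ij}=\frac{q_{ij}y_i^*}{u_i^*y_j^*},\quad \delta_i^2=\sum_jq_{ij}.$$

Substitute $x_i=x_i^*(1+\xi_i)$ and $y_i=y_i^*(1-\varepsilon\zeta_i)$. With $h_i=a_i\xi_i-\varepsilon b_i\zeta_i$, we have $u_i=u_i^*(1-h_i)$, and (1) becomes

$$\begin{aligned}
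\dot\xi_i&=\sum_jp_{ij}(\xi_j-\xi_i)-h_i\sum_jp_{ij}(1+\xi_j),\\
\dot\zeta_i&=\sum_jq_{ij}(\zeta_j-\zeta_i)+\varepsilon^{-1}h_i\sum_jq_{ij}(1-\varepsilon\zeta_j).
\end{aligned}\tag{4}$$

Take $b_i=\varepsilon$ for all $i$, $a_{j_0}=\varepsilon$, and $a_i=\varepsilon^3$ for $i\ne j_0$. Take

$$p_{i_0i_0}=\varepsilon^{-2},\quad p_{i\alpha_1(i)}=1,\quad q_{j_0j_0}=\kappa,\quad q_{i\alpha_2(i)}=\nu_i,$$

and give every other arc weight $\varepsilon$.

As $\varepsilon\to0$, (4) converges to (3) in $C^1$ on compact sets. The orbit of Lemma 6 therefore persists for small $\varepsilon$, and $x,y,u\gg0$ on it. Being hyperbolic, it also survives all small changes of the rates. ∎

The orbit comes from a Hopf bifurcation. Three groups is the smallest size at which this can happen.

**Proposition 1.** *If $n=2$, every eigenvalue of the Jacobian at a coexisting equilibrium, other than the simple real dominant one, has negative real part.*

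## V. Universality

In this section $m\in\{2,3\}$. Let $f$ be a smooth vector field on a compact connected Riemannian manifold $\mathcal M$ without boundary.

**Definition 1.** A vector field $F$ *realizes* $f$ with accuracy $\eta$, speed $c>0$ and index $\iota$ if there are a normally hyperbolic manifold $\mathcal N$ of index $\iota$ and a smooth map $\Psi$ from a neighborhood of $\mathcal N$ to $\mathcal M$ such that $\Psi|_{\mathcal N}$ is a diffeomorphism and

$$\big\|c^{-1}\Psi_*(F|_{\mathcal N})-f\big\|_{C^1}<\eta .$$

**Theorem 3.** *Let $m\in\{2,3\}$. For every $f$ and $\eta>0$, each of the following classes contains a system (1) that realizes $f$ with accuracy $\eta$ and index $3-m$ in the interior of $\mathcal D$.*

- *Class A: $D^k=I$ and $B^k=\beta A^k$, where the $A^k$ are adjacency matrices of strongly connected directed graphs.*
- *Class B: $B^k=\beta A$ for all $k$, where $A$ is the adjacency matrix of one connected undirected graph, and the $D^k$ are positive diagonal.*

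*All graphs are unweighted and have self-arcs at all vertices. The realization persists under all sufficiently small changes of the rates.*

For $m=2$ the index cannot be lowered in general. Almost every trajectory of a strongly monotone system approaches the set of equilibria [14], so a manifold without equilibria cannot be attracting.

We use two consequences of Lemmas 1 and 2.

- **(R1)** Realization with given accuracy, speed and index is an open condition in $C^1$.
- **(R2)** In Lemma 2, suppose that the reduced field realizes $f$ with index $\iota'$ in the interior of $\mathcal S$. Then, for small $\varepsilon$, $\varepsilon^{-1}F_\varepsilon$ realizes $f$ with the same accuracy and speed, and with index $\iota+\iota'$.

Rule (R1) holds because $\Psi_*(F|_{\mathcal N})=(D\Psi\,F)\circ(\Psi|_{\mathcal N})^{-1}$. For (R2), apply (R1) inside $\mathcal S_\varepsilon$ and compose $\Psi$ with a smooth retraction onto $\mathcal S$. The normal rates of $\mathcal S_\varepsilon$ under $\varepsilon^{-1}F_\varepsilon$ are of order $1/\varepsilon$, so they dominate the tangential ones.

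We also need three lemmas. The first provides a network with a $d$-dimensional family of equilibria.

**Lemma 7.** *For $d\ge2$ there are colors $k(i)\in[m]$ on a finite index set, a nonnegative square matrix $M$, a positive diagonal matrix $W$, a matrix $N$ whose $d$ columns form a basis of $\ker M$, and $p^*\gg0$ with $Mp^*=\frac12\mathbf 1$, such that:*

1. *$M_{ii}=1$, $M_{ij}=0$ for distinct $i,j$ of the same color, and each row of $M$ has a positive entry in a column of each color;*
2. *$WM$ is symmetric and has exactly $3-m$ negative eigenvalues;*
3. *the rows of $N$ of color 1 have rank $d$;*
4. *nonnegative combinations of the columns of $N^\top W$ of colors other than 1 fill $\mathbb R^d$.*

Put $p(z)=p^*+Nz$, and fix a closed ball $\mathcal Z\subset\mathbb R^d$ about the origin on which $p(z)\gg0$. For $a\ge0$ define

$$\psi_a(z)=\frac{\sum_{k(j)=1}a_jp_j(z)}{1+a^\top p(z)}.$$

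**Lemma 8.** *Every smooth map $\mathcal Z\to\mathbb R^d$ is a $C^1$ limit of finite sums $\sum_h\psi_{a_h}(z)N^\top WG_h$, where $a_h\gg0$ and each vector $G_h\ge0$ vanishes on color 1.*

**Lemma 9.** *Let $\ell$ be prime and $S\subset\mathbb F_\ell\setminus\{0\}$. Join $g,g'\in\mathbb F_\ell^2$ when $(g_1-g_1')(g_2-g_2')\in S$. The adjacency matrix $A_S$ is symmetric, has zero diagonal and row sums $|S|(\ell-1)$, and has norm at most $\ell^{3/2}$ on $\mathbf 1^\perp$.*

*Proof of Theorem 3:* Embed $\mathcal M$ in the interior of $\mathcal Z$, taking $d$ large. Lift $f$ to a tubular neighborhood using a metric connection on the normal bundle, add a strong linear contraction along the fibers, and cut off. This gives a smooth field $\tilde f$ on $\mathcal Z$ that realizes $f$ exactly, with speed 1 and index 0.

The intermediate networks below may be reducible. Irreducibility is restored in Step 4.

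*Step 1: A weighted directed network with unit healing rates.* The indices of Lemma 7 are called *core* nodes. Add finitely many *reader* nodes $h$, with vectors $a_h,G_h$ as in Lemma 8, to be chosen below. Let $G$ have columns $G_h$. Set all healing rates to 1. For core nodes $i,j$ and readers $h$, set

$$\beta_{ij}^{k(j)}=2M_{ij},\qquad \beta_{hj}^{k(j)}=a_{hj},\qquad \beta^1_{ih}=2\varepsilon G_{ih}.$$

All other infection rates are zero. Write $p_i=x_i^{k(i)}$ and $w_h=x_h^1$. At the core nodes,

$$\dot p_i=p_i(2u_i-1),\qquad \dot u_i=1-u_i-2u_i(Mp+\varepsilon Gw)_i. \tag{5}$$

For $\varepsilon=0$ there is a manifold $\mathcal S$ of equilibria in the interior of $\mathcal D$, parametrized by $z\in\mathcal Z$:

$$u_i=\tfrac12,\qquad x_i^k=\sum_{k(j)=k}M_{ij}p_j(z),\qquad x_h^k=\frac{\sum_{k(j)=k}a_{hj}p_j(z)}{1+a_h^\top p(z)}. \tag{6}$$

On it, $p=p(z)$ and $w_h=\psi_{a_h}(z)$.

At $\varepsilon=0$ the subsystem (5) is closed, and its linearization on $\mathcal S$ is

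$$\dot{\hat p}=2P\hat u,\qquad \dot{\hat u}=-2\hat u-M\hat p.$$

Its eigenvalues solve $\lambda^2+2\lambda+2\nu=0$, where $\nu$ runs over the eigenvalues of $PM=(PW^{-1})(WM)$. These $\nu$ are real and have the signs of the eigenvalues of $WM$. The remaining variables enter triangularly, with eigenvalues $-1$ and $-1-a_h^\top p$. Thus the Jacobian has $d$ zero eigenvalues and $3-m$ positive ones, and all others have negative real part.

Since $N^\top WM=0$, the functional $N^\top W(P^{-1}\hat p+\hat u)$ annihilates the range of the Jacobian. Applying it to a tangent vector of $\mathcal S$ and to the $\varepsilon$-derivative of (5) gives the reduced field

$$\Gamma(z)\dot z=-\sum_h\psi_{a_h}(z)N^\top WG_h, \tag{7}$$

where $\Gamma=N^\top WP^{-1}N$. This matrix is positive definite and does not depend on the readers. Apply Lemma 8 to $-\Gamma\tilde f$, so that (7) is as close to $\tilde f$ as we wish. By (R1) and (R2), the network realizes $f$ with accuracy $\eta$, index $3-m$ and speed $\varepsilon$, for all small $\varepsilon$.

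*Step 2: Symmetric infection matrices.* Start from the network of Step 1, with the readers to be chosen anew. No off-diagonal entry of $B^k$ is nonzero together with its transposed entry. Add the reverse of each such arc with the same weight, and reset

$$\beta_{ii}^{k(i)}=2/\mu,\qquad \delta_i^{k(i)}=1/\mu$$

at the core nodes. The new arcs enter only the equations for the $p_i$ and, with weight $O(\varepsilon)$, those for the $w_h$. We obtain

$$\mu\dot p_i=p_i(2u_i-1)+O(\mu).$$

As $\mu\to0$, the manifold $\{u_i=\frac12,\ p_i>0\text{ for all core }i\}$ is attracting, with fast eigenvalues $-2p_i$. On it, $p_i=\frac12-\sum_{k\ne k(i)}x_i^k$, and the reduced system is

$$\dot x_i^k=-x_i^k+\sum_{k(j)=k}M_{ij}p_j+\varepsilon 1_{k=1}(Gw)_i\qquad(k\ne k(i)), \tag{8}$$

together with the reader equations. Summing (8) over $k\neq k(i)$ gives

$$\dot p=\tfrac12\mathbf 1-Mp-\varepsilon Gw.$$

At $\varepsilon=0$ this system again has the equilibria (6). Its eigenvalues are those of $-M$, together with eigenvalues at most $-1$. The functional $N^\top W\hat p$ annihilates the range of its Jacobian. Its reduced field is therefore (7) with $\Gamma=N^\top WN$. As in Step 1, we choose the readers and a small $\varepsilon$ so that it realizes $f$ with index $3-m$ and speed $\varepsilon$.

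We make two changes before fixing $\mu$. First, give every reader a small positive self-infection rate for each virus, which (R1) permits. Second, add a large number $L$ to every core entry $\beta^k_{ii}$, and add $L/2$ to $\delta_i^k$. This leaves the reduced system unchanged, because $u_i=\frac12$ there. By (R2), the resulting symmetric network realizes $f$ for small $\mu$.

For large $L$, each $B^k$ is now a sum of matrices $vv^\top$ with $v\ge0$. To see this, let $\mathbf e_i$ denote the coordinate vectors, and represent an edge $\{i,j\}$ of weight $b$ by

$$v=\sqrt b\,(t\mathbf e_i+t^{-1}\mathbf e_j).$$

No two readers are adjacent. Take $t$ small when $i$ is a reader, and $t=1$ for edges between core nodes. For large $L$, what remains of $B^k$ is a nonnegative diagonal matrix.

*Step 3: One common symmetric matrix.* Using a common list of nonzero vectors $v_r\ge0$, write

$$B^k=\sum_r\theta_r^kv_rv_r^\top,\qquad \theta_r^k\in\{0,1\}.$$

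By (R1), we may replace the zero coefficients by small positive ones. Delete all arcs and add one *relay* node for each $r$. For every virus and every old node $i$, set

$$\beta_{ri}=\beta_{ir}=v_{ri}/\sigma,\qquad \delta_r^k=1/(\sigma^2\theta_r^k).$$

The old healing rates are kept. With $x_r^k=\sigma\zeta_r^k$, the equations are

$$\dot x_i^k=-\delta_i^kx_i^k+u_i\sum_rv_{ri}\zeta_r^k,\qquad
\sigma^2\dot\zeta_r^k=-\frac{\zeta_r^k}{\theta_r^k}+\Big(1-\sigma\sum_{l}\zeta_r^l\Big)v_r^\top x^k,$$

where $x^k$ collects the old coordinates. Treat $\sigma^2$ as the singular parameter, and the $\sigma$ on the right as an additional parameter. In the limit, the attracting manifold is $\zeta_r^k=\theta_r^kv_r^\top x^k$, and the reduced system is the preceding network. By (R2), the new network realizes $f$ for small $\sigma$. The invariant manifold remains in the interior of $\mathcal D$, since $v_r^\top x^k>0$.

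*Step 4: Removing the weights.* Take the network of Step 1 for Class A, and that of Step 3 for Class B. In both, all healing rates are at least 1 and the speed is $\varepsilon$. The tangential exponential rates on $\mathcal N$ are bounded by $\varepsilon$ times a constant depending only on $f$ and $\eta$. Choose $\varepsilon$ so that they are less than $1/4$ in absolute value. By (R1), we may assume that all $\beta_{ij}^k>0$, keeping the matrices symmetric and equal in Class B.

Fix $\bar\beta>\max\beta_{ij}^k$ and a large prime $\ell$, and put $\beta=\bar\beta/(\ell-1)^2$. Replace node $i$ by a copy of $\mathbb F_\ell^2$ whose vertices have healing rates $\delta_i^k$. Define $A^k$ by its blocks

$$A^k_{ij}=A_{S^k_{ij}}+1_{i=j}I,\qquad S^k_{ij}=\{1,\dots,\lfloor(\ell-1)\beta_{ij}^k/\bar\beta\rfloor\}.$$

For large $\ell$, Lemma 9 shows that each block is the adjacency matrix of a connected graph, since its largest eigenvalue is simple. So $A^k$ is irreducible, and the new system belongs to the required class.

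The states that are constant on each copy form an invariant subspace. On it the system is (1) with rates

$$\beta\big(|S_{ij}^k|(\ell-1)+1_{i=j}\big)\longrightarrow\beta^k_{ij}\qquad(\ell\to\infty).$$

By (R1), it realizes $f$ within this subspace for large $\ell$.

Along orbits in this subspace, the complementary perturbations $\hat x_i^k\in\mathbf 1^\perp$ satisfy

$$\dot{\hat x}_i^k=-\delta_i^k\hat x_i^k+\gamma_i^k(t)\hat u_i+u_i\sum_j\beta A_{ij}^k\hat x_j^k,\qquad \hat u_i=-\sum_k\hat x_i^k, \tag{9}$$

where $\gamma_i^k(t)\ge0$ is the force of infection.

Without the last sum, (9) is, at each vertex, the forward equation of a Markov chain acting on the zero-sum vector $(\hat u,\hat x^1,\dots,\hat x^m)$. Since $\delta_i^k\ge1$, the generator is the sum of another generator and a rate-one reset to the healthy state. The reset acts as $-I$ on zero-sum vectors, so their $1$-norm decays at least as fast as $e^{-t}$. The Euclidean norm of this propagator is thus at most $Ce^{-t}$, with $C$ depending only on $m$.

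By Lemma 9, the last sum in (9) has operator norm $O(\ell^{-1/2})$. Gronwall's inequality gives decay $Ce^{-t/2}$ for large $\ell$, which dominates the tangential rates. Hence $\mathcal N$ is normally hyperbolic in the full system, with the same index. Persistence under changes of the rates is (R1). ∎

**Corollary 1.** *In each of Classes A and B there is a bi-virus system such that it, and every system with nearby rates, has positive topological entropy and infinitely many periodic orbits. In each class there are tri-virus systems with an attracting limit cycle, and tri-virus systems with a transitive hyperbolic attractor of positive entropy. These properties also persist.*

*Proof:* Apply Theorem 3 to the suspension flow of a hyperbolic automorphism of the 2-torus. This flow is transitive, Anosov and structurally stable, and has positive entropy and infinitely many periodic orbits [22]. For the limit cycle, use a constant nonzero field on a circle. ∎

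For two viruses these chaotic sets are of saddle type, so the almost-everywhere convergence proved in [6] is unaffected.

**Corollary 2.** *Consider bi-virus systems with $B^k=\beta^kA^k$ on strongly connected unweighted graphs, with positive healing rates. In the table, "convergent" means that every trajectory of every system in the class converges to an equilibrium. "Universal" means that the conclusion of Theorem 3 holds.*

| Infection graphs | $D^k=\delta^kI$ | Arbitrary $D^k$ |
|---|---|---|
| One undirected graph | convergent | universal |
| One directed graph | convergent | universal |
| Two undirected graphs | convergent | universal |
| Two directed graphs | universal | universal |

*Proof:* The convergent cases follow from Theorem 1, or from [2, Theorems 1 and 2] if a virus is at or below threshold. Each of the other five classes contains Class A or Class B. ∎

## VI. Conclusion

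We have classified the global dynamics of the bi-virus model under common detailed balance. We have also shown that each of the eight classes in Corollary 2 is either convergent or able to approximate arbitrary smooth flows, and that periodic orbits occur for every $n\ge3$.

Two questions remain open. For $n=2$, Proposition 1 excludes Hopf bifurcation from a coexisting equilibrium, but we have not excluded all periodic orbits when Assumption 2 fails. Also, the networks in Theorem 3 are large, and we do not know the smallest $n$ that supports chaos.

## VII. Appendix

*Proof of Lemma 5:* Suppose first that $R^2=cR^1$. Then $c\ne1$, since $\bar x\ne\bar y$. There is no coexisting equilibrium, and only the single-virus state of the stronger virus is saturated. Both claims follow.

Now let Assumption 2 hold. At an equilibrium put $\tau_i=1/u_i$ and $T=\operatorname{diag}(\tau)$, so that $R^kx^k=Tx^k$. Fix $k$, and write $R=R^k$ and $(c_{ij})=\Pi R$. Suppose that $v\gg0$ and $Rv=Tv$. For any vector $v'$, with $r_i=v_i'/v_i$, and any function $\varphi$ that is nondecreasing on the values $r_i$, symmetry gives

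$$\sum_i\pi_iv_i\varphi(r_i)\big((R-T)v'\big)_i
=-\frac12\sum_{i,j}c_{ij}v_iv_j(r_i-r_j)\big(\varphi(r_i)-\varphi(r_j)\big)\le0. \tag{10}$$

Let $v\le v'$ be the virus-$k$ components of two saturated equilibria, with associated matrices $T$ and $T'$. We claim that

$$\sum_i\pi_i(\tau_i'-\tau_i)(v_i'-v_i)^2\le0. \tag{11}$$

If $v\gg0$, use (10) with $\varphi(r)=(r-1)^2/r$, which increases on $[1,\infty)$, and with $(R-T)v'=(T'-T)v'$. If $v=0$, the left side of (11) equals $v'^\top\Pi(R-T)v'$. This is nonpositive because $\Pi R$ is symmetric and $\rho(T^{-1}R)\le1$.

Suppose that $(x,y)\preceq(x',y')$ are distinct saturated equilibria. Put $a=x'-x\ge0$ and $b=y-y'\ge0$. Then $\tau_i'-\tau_i=\tau_i\tau_i'(a_i-b_i)$. Apply (11) to $x\le x'$ and to $y'\le y$, and add:

$$\sum_i\pi_i\tau_i\tau_i'(a_i-b_i)^2(a_i+b_i)\le0.$$

Hence $a=b\ne0$ and $u=u'$. It follows that $UR^1a=UR^2a=a$. By Perron–Frobenius, $x$ and $y$ are multiples of $a$. Therefore the nonzero vector $x+y=\mathbf 1-u$ is fixed by both $UR^1$ and $UR^2$. This says that $x+y=\bar x=\bar y$, a contradiction.

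Next, suppose that $s(K)\ge0$ at a coexisting equilibrium, and let $(a,b)\gg0$ be the Perron vector of (2). Then

$$(R^1-T)a\ge T^2X(a-b),\qquad (R^2-T)b\ge T^2Y(b-a).$$

Multiply the $i$th entries by $\pi_ia_i^2/x_i$ and $\pi_ib_i^2/y_i$ respectively, and sum. By (10) with $\varphi(r)=r^2$,

$$\sum_i\pi_i\tau_i^2(a_i-b_i)^2(a_i+b_i)\le0.$$

Thus $a=b$, and equality holds in both uses of (10). By irreducibility, $a$ is proportional to $x$ and $b$ to $y$. As before, $x+y=\bar x=\bar y$, a contradiction. ∎

*Proof of Lemma 6:* Let the path from $j_0$ to $i_0$ in the second tree have $l\ge1$ arcs. The variables on the two paths form a closed subsystem of (3). The other variables are driven by it, with eigenvalues $-1$ or $-1/\tau$. With $v=\log(1+\xi_{i_0})$, the subsystem is equivalent to

$$\chi(d/dt)\,v=\kappa(e^v-1-v),\qquad \chi(\lambda)=\lambda^2(1+\lambda)^3(1+\tau\lambda)^{l-1}-\kappa.$$

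At $\tau=0$ and $\kappa=24$,

$$\chi(\lambda)=(\lambda^2+3)(\lambda^3+3\lambda^2-8),$$

$$\chi'(\mathrm i\sqrt3)=18-34\sqrt3\,\mathrm i,\qquad \chi(2\mathrm i\sqrt3)=396+216\sqrt3\,\mathrm i.$$

The simple root $\mathrm i\sqrt3$ crosses the imaginary axis transversally as $\kappa$ varies, because $d\lambda/d\kappa=1/\chi'$ has positive real part. For small $\tau>0$ there is therefore a transversal crossing at some $\pm\mathrm i\omega$, with $(\kappa,\omega)$ near $(24,\sqrt3)$. There are no other imaginary roots, since $|\chi(\mathrm it)+\kappa|$ increases strictly with $|t|$.

The standard formula for the cubic coefficient of the Hopf normal form [23, Section 5.4], with the $v$-component of the eigenvector normalized to 1, gives

$$c_1=\frac{\kappa}{2\chi'(\mathrm i\omega)}\left(1+\frac{2\kappa}{\chi(0)}+\frac{\kappa}{\chi(2\mathrm i\omega)}\right)
=\frac{\kappa}{2\chi'(\mathrm i\omega)}\left(-1+\frac{\kappa}{\chi(2\mathrm i\omega)}\right).$$

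At $\tau=0$ we have $\operatorname{Re}\chi'(\mathrm i\omega)>\frac14|\chi'(\mathrm i\omega)|$ and $|\kappa/\chi(2\mathrm i\omega)|<\frac1{16}$. Hence $\operatorname{Re}c_1<0$, and this persists for small $\tau$. The Hopf bifurcation is nondegenerate, so it produces arbitrarily small hyperbolic periodic orbits. ∎

*Proof of Proposition 1:* The graph of (2) is the 4-cycle $x_1,x_2,y_2,y_1$. Let $Kw=\lambda w$ with $w\ne0$ and $\operatorname{Re}\lambda\ge0$.

Suppose that $\operatorname{Re}(\bar w_iw_j)>0$ on all four edges. The total change of argument around the cycle is then less than $2\pi$ in absolute value. So the arguments lift to real numbers that differ by less than $\pi/2$ along each edge. Take imaginary parts of $\bar w_i(Kw)_i=\lambda|w_i|^2$ at vertices of largest and smallest argument. This shows that $\lambda$ is real, and then that all arguments agree. Thus $\lambda$ is the dominant eigenvalue.

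Otherwise, set to zero the two entries of $K$ on an edge with $\operatorname{Re}(\bar w_iw_j)\le0$, obtaining $K_0$. Taking real parts gives $K_0|w|\ge0$, so $s(K_0)\ge0$. On the remaining path, choose $v\gg0$ proportional to $x$ on the edge $x_1x_2$, proportional to $y$ on the edge $y_1y_2$, and constant on the edges $x_iy_i$, whenever these edges are present. By (2) and the equilibrium equations, $K_0v\le0$, with strict inequality at the ends of the deleted edge. Hence $s(K_0)<0$, a contradiction. ∎

*Proof of Lemma 7:* For $m=2$, let $J$ be the all-ones matrix of order $d+1$ and take

$$M=\begin{bmatrix}I&J-I\\J-I&I\end{bmatrix},\qquad W=I,\qquad p^*=\frac{\mathbf 1}{2d+2},$$

with one color for each block. On vectors $(v,v)$ and $(v,-v)$, $M$ acts as $J$ and $2I-J$ respectively. Its only negative eigenvalue is $1-d$. Its kernel has the basis $(\mathbf e_j-\mathbf e_{d+1},\mathbf e_j-\mathbf e_{d+1})$, $j\in[d]$. The columns of $N^\top$ of either color are $\mathbf e_1,\dots,\mathbf e_d,-\mathbf 1$, which gives properties 3 and 4.

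For $m=3$, take the direct sum of $d$ copies of

$$M_0=\begin{bmatrix}1&\frac12&1\\ \frac12&1&1\\ \frac34&\frac34&1\end{bmatrix},\quad
W_0=\operatorname{diag}(3,3,4),\quad
N_0=\begin{bmatrix}2\\2\\-3\end{bmatrix},\quad
p_0^*=\begin{bmatrix}1/6\\1/6\\1/4\end{bmatrix},$$

with colors 1, 2, 3 in each copy. The matrix $W_0M_0$ is symmetric and singular, and its leading $2\times2$ block is positive definite. It is therefore positive semidefinite of rank 2. Finally, $N_0^\top W_0=(6,6,-12)$, which gives property 4. The other properties are immediate. ∎

*Proof of Lemma 8:* Let $V$ be the closed linear span in $C^1(\mathcal Z)$ of the $\psi_a$ with $a\gg0$. By continuity, $V$ contains $a^\top p/(1+a^\top p)$ for every $a\ge0$ supported on color 1. Sending $a$ to infinity along a ray gives the constant 1. One-sided derivatives in $a$ at zero give all nonconstant monomials in the color-1 coordinates of $p$.

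By property 3 of Lemma 7, $V$ contains all polynomials in $z$, so $V=C^1(\mathcal Z)$. Any smooth map is thus approximated by sums $\sum_h\psi_{a_h}\gamma_h$ with $\gamma_h\in\mathbb R^d$. By property 4, each $\gamma_h$ equals $N^\top WG_h$ for an admissible $G_h$. ∎

*Proof of Lemma 9:* Only the norm bound needs proof. Put $E(t)=\exp(2\pi\mathrm it/\ell)$. The eigenvalues of $A_S$ on $\mathbf 1^\perp$ are

$$\sum_g1_S(g_1g_2)E(\alpha\cdot g),\qquad \alpha\in\mathbb F_\ell^2\setminus\{0\}.$$

Expand $1_S(t)=\sum_b\hat S(b)E(bt)$. By Parseval and Cauchy–Schwarz, $\sum_b|\hat S(b)|\le\sqrt\ell$. The sum $\sum_gE(bg_1g_2+\alpha\cdot g)$ vanishes for $b=0$. For $b\ne0$ it has modulus $\ell$, because summing over $g_1$ leaves exactly one value of $g_2$. ∎

## References

[1] A. Lajmanovich and J. A. Yorke, "A deterministic model for gonorrhea in a nonhomogeneous population," *Math. Biosci.*, vol. 28, 1976.

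[2] J. Liu, P. E. Paré, A. Nedić, C. Y. Tang, C. L. Beck, and T. Başar, "Analysis and control of a continuous-time bi-virus model," *IEEE Trans. Autom. Control*, vol. 64, 2019; arXiv:1901.00765.

[3] B. A. Prakash, A. Beutel, R. Rosenfeld, and C. Faloutsos, "Winner takes all: Competing viruses or ideas on fair-play networks," *Proc. WWW*, 2012.

[4] F. D. Sahneh and C. Scoglio, "Competitive epidemic spreading over arbitrary multilayer networks," *Phys. Rev. E*, vol. 89, 2014.

[5] V. Doshi, S. Mallick, and D. Y. Eun, "Competing epidemics on graphs – global convergence and coexistence," *Proc. IEEE INFOCOM*, 2021; arXiv:2104.10872.

[6] M. Ye, B. D. O. Anderson, and J. Liu, "Convergence and equilibria analysis of a networked bivirus epidemic model," *SIAM J. Control Optim.*, vol. 60, 2022; arXiv:2111.07507.

[7] M. Ye, B. D. O. Anderson, A. Janson, S. Gracy, and K. H. Johansson, "Competitive epidemic networks with multiple survival-of-the-fittest outcomes," *Syst. Control Lett.*, vol. 193, 2024.

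[8] B. D. O. Anderson and M. Ye, "Equilibria analysis of a networked bivirus epidemic model using Poincaré–Hopf and manifold theory," *SIAM J. Appl. Dyn. Syst.*, vol. 22, 2023; arXiv:2210.11044.

[9] S. Gracy, M. Ye, and B. D. O. Anderson, "On a class of decentralized feedback controllers for the networked bivirus SIS model," arXiv:2609.36799, 2026.

[10] S. Gracy, M. Ye, B. D. O. Anderson, and C. A. Uribe, "Towards understanding the endemic behavior of a competitive tri-virus SIS networked model," *SIAM J. Appl. Dyn. Syst.*, vol. 23, 2024; arXiv:2303.16457.

[11] X. He and W.-M. Ni, "Global dynamics of the Lotka–Volterra competition-diffusion system: Diffusion and spatial heterogeneity I," *Comm. Pure Appl. Math.*, vol. 69, 2016.

[12] X. Bai and F. Li, "Classification of global dynamics of competition models with nonlocal dispersals I: Symmetric kernels," arXiv:1704.02728.

[13] S. Chen, J. Shi, Z. Shuai, and Y. Wu, "Global dynamics of a Lotka–Volterra competition patch model," arXiv:2101.02265.

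[14] H. L. Smith, *Monotone Dynamical Systems*. Amer. Math. Soc., 1995.

[15] J. F. Selgrade, "A Hopf bifurcation in single-loop positive-feedback systems," *Quart. Appl. Math.*, vol. 40, 1982.

[16] S. Smale, "On the differential equations of species in competition," *J. Math. Biol.*, vol. 3, 1976.

[17] P. Poláčik, "Complicated dynamics in scalar semilinear parabolic equations in higher space dimension," *J. Differential Equations*, vol. 89, 1991.

[18] S. Bonaccorsi, S. Ottaviano, D. Mugnolo, and F. De Pellegrini, "Epidemic outbreaks in networks with equitable or almost-equitable partitions," *SIAM J. Appl. Math.*, vol. 75, 2015.

[19] N. Fenichel, "Persistence and smoothness of invariant manifolds for flows," *Indiana Univ. Math. J.*, vol. 21, 1971.

[20] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*. Springer, 1977.

[21] N. Fenichel, "Geometric singular perturbation theory for ordinary differential equations," *J. Differential Equations*, vol. 31, 1979.

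[22] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*. Cambridge Univ. Press, 1995.

[23] Y. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. Springer, 2004.
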